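\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bb}{\overline{\mathbb{B}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Complete solution of the B\"acklund equations
for the Ablowitz-Ladik hierarchy.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vekslerchik found formal particular solutions of the two elementary
B\"acklund systems of the Ablowitz-Ladik hierarchy (ALH) in terms of Miwa's
shifts. We show that Miwa's shifts solve every B\"acklund relation of finite
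range. Suppose that two power series solutions of the ALH satisfy one
polynomial or analytic equation in finitely many lattice values, and that
this equation fails when the two solutions are taken at independent times.
Then one solution is obtained from the other by finitely many elementary
B\"acklund transformations (BTs), a lattice shift and a scaling, and it is
given by explicit determinants built of Miwa-shifted tau-functions. No
boundary conditions or genericity assumptions are needed. For the elementary
systems we obtain all solutions, by a formula that converges wherever the
original solution does, even if the Miwa series diverge.
\end{abstract}

\section{Introduction.}

This paper deals with the B\"acklund transformations (BTs) of the
Ablowitz-Ladik hierarchy (ALH) \cite{AL1,AL2}. In the broad sense, a BT is a
relation that ties one solution of a nonlinear system to another. In practice
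such relations are found by postulating a Darboux matrix of a special form
for the auxiliary linear problem \cite{MS}. For the ALH this was done in
\cite{CM,GX,PBL,R}, and it leads to two elementary systems of B\"acklund
equations.

Vekslerchik \cite{V2006} showed how to produce solutions of these two systems
from the flows of the hierarchy, in the spirit of the work of Adler and van
Moerbeke on the KP equation \cite{AvM}. His transformed tau-function is a
linear combination of four Miwa's shifts of the original one. This result has
several limitations. It is formal: two terms are series in the B\"acklund
parameter $\zeta$ and two are series in $1/\zeta$, and there may be no
$\zeta$ at which they converge. It gives particular solutions, with
coefficients taken from the boundary conditions. Its superposition formulae
are derived under restrictions on the parameters. Finally, it covers only the
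two systems that were postulated.

Related work connects the discrete maps with the Hamiltonians of the ALH
\cite{Su,Z}, constructs the tau-function of an arbitrary solution \cite{CY},
and gives a convergent Sato theory for bounded data of the Toda lattice
\cite{ZKX}. Whether the known BTs account for \emph{all} relations between
solutions has been studied for the Painlev\'e equations, by Freitag and
Nagloo \cite{FN} and recently by Eagles and Nagloo \cite{EN}. We know of no
published answer for the ALH.

Our main aim is to answer this question and to remove the limitations listed
above. The main result, theorem \ref{th-main}, says that a single nontrivial
relation of finite range between two power series solutions forces one of
them to be a chain of elementary BTs of the other, up to a lattice shift and
a scaling. The relation need not belong to a family of transformations: it
has to hold only for the two given solutions. No solutions are excluded, so
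solitons, finite-gap solutions and solutions of the linear reductions are
covered. Theorems \ref{th-el} and \ref{th-sup} then express the transformed
solution through Miwa's shifts of the original tau-functions.

Several tools are known ones. The description of the flows by a matrix
resolvent is taken from \cite{V2002,CY}, and the matrix of shifted
tau-functions used below is formula (4.26) of \cite{V2002}. Multiplying a
formal wave matrix by its inverse at other times is the device behind the
bilinear identity of Sato's theory. The elementary Darboux step and the use
of Cramer's rule for its iterations are classical \cite{MS,C}. The idea of
turning a dependence into an isomorphism of irreducible differential modules
goes back to Kolchin \cite{K}.

The paper is organized in the following way. We first collect the facts about
the ALH (section \ref{sec-alh}), then derive and solve the elementary
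B\"acklund equations (sections \ref{sec-der} and \ref{sec-sol}). Their
superpositions are calculated in section \ref{sec-sup}. The main result is
proved in section \ref{sec-main} and is followed by examples (section
\ref{sec-ex}).

\section{Ablowitz-Ladik hierarchy. \label{sec-alh}}

Let $\R=\C[[t]]$ be the ring of formal power series in the times $t_j$,
$j=\pm1,\pm2,\dots$, let $K$ be its field of fractions, and put
$\partial_j=\partial/\partial t_j$. The elements of $K$ annihilated by all
$\partial_j$ are the complex numbers. The spectral parameter is denoted by
$x$, and $F=K(x)$. A matrix is called \emph{Laurent} if its entries lie in
$K[x,x^{-1}]$. The symbol $O(\cdot)$ refers to expansions in $K((x))$ or in
$K((1/x))$. For every nonzero series $y$ of either kind,
\begin{equation}
  \partial_j y/y=O(1).
\label{log}
\end{equation}
We write $e_1,e_2$ for the basis columns and $e_{ik}$ for the matrix units.
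An overbar never means complex conjugation.

\subsection{The spectral problem.}

Let $u=(q_n,r_n)_{n\in\mathbb{Z}}$ be sequences in $K$ with
$p_n=1-q_nr_n\ne0$. Put
\begin{equation}
  L_n=\begin{pmatrix} x & r_n\\ xq_n & 1\end{pmatrix},
  \qquad T_0=I,\qquad T_{n+1}=L_nT_n .
\end{equation}
The matrix $L_n$ is gauge equivalent to the matrix $U_n$ of \cite{V2006},
with $x=\lambda^2$. All $T_n^{\pm1}$ are Laurent. Define
$X^*(x;q,r)=JX(1/x;r,q)J$, where $J=e_{12}+e_{21}$. Since $L_n^*=L_n/x$, each
statement below has a \emph{mirror} version, in which
$x\leftrightarrow1/x$, $q\leftrightarrow r$, $t_j\leftrightarrow t_{-j}$ and
the two matrix indices are interchanged.

The recursions
\begin{equation}
  f_n=\frac{q_n+xf_{n+1}}{1+xr_nf_{n+1}},\qquad
  g_{n+1}=\frac{r_n+xg_n}{1+xq_ng_n}
\end{equation}
have unique solutions in $K[[x]]$, whose coefficients are polynomials in the
$q$'s and $r$'s. The matrices
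\begin{equation}
  W_n=\begin{pmatrix}1&g_n\\-xf_n&1\end{pmatrix},\qquad
  \bar W_n=W_n^*=\begin{pmatrix}1&0\\q_{n-1}&1\end{pmatrix}+O(1/x)
\end{equation}
satisfy $L_nW_n=W_{n+1}\Lambda_n$ and
$L_n\bar W_n=\bar W_{n+1}\bar\Lambda_n$, where
\begin{equation}
\begin{aligned}
  \Lambda_n&=\diag\bigl(x(1-r_nf_n),\,1+xq_ng_n\bigr)
           =\diag\bigl(xp_n+O(x^2),\,1+O(x)\bigr),\\
  \bar\Lambda_n&=x\Lambda_n^*=\diag\bigl(x+O(1),\,p_n+O(1/x)\bigr).
\end{aligned}
\label{Lam}
\end{equation}
Let $\fa$ be the set of matrices over $K[[x]]$ whose second row vanishes at
$x=0$. It is preserved by conjugation with $W_n^{\pm1}$ and contains
$W_n^{-1}\partial_jW_n$. Its mirror $\bar\fa$ consists of the matrices over
$K[[1/x]]$ whose first row vanishes at infinity. We need three facts. A tilde
marks the quantities of a second pair of sequences $\wt u$.

\begin{itemize}
\item[(A)] \emph{A Laurent matrix lying in both $\fa$ and $\bar\fa$ is
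zero.} Indeed, it does not depend on $x$, and both its rows vanish.

\item[(B)] \emph{Let $Z_n$ be matrices over $K((x))$ with poles of order
bounded in $n$. If all $Z_{n+1}\Lambda_n-\wt\Lambda_nZ_n$ are diagonal, so
are all $Z_n$.} By (\ref{Lam}), a nonzero off-diagonal entry would have order
$\pm n+\mathrm{const}$ for all $n\in\mathbb{Z}$.

\item[(C)] \emph{No nonzero $v\in F^2$ is proportional to both $W_ne_i$ and
$\bar W_ne_k$ with $i\ne k$.} We may take $n=0$ and $v$ Laurent. By
(\ref{Lam}), the degree of the Laurent vector $T_mv$ minus its order at $x=0$
would be $\pm m+\mathrm{const}$. This is negative for a suitable $m$, which
is impossible.
\end{itemize}

\subsection{The flows.}

The projector $P_n=W_ne_{22}W_n^{-1}=\sum_{i\ge0}P_n^{(i)}x^i$ satisfies
$P_{n+1}L_n=L_nP_n$. For $j>0$ put
\begin{equation}
  V_{j,n}=\sum_{i<j}P_n^{(i)}x^{i-j}+e_{22}P_n^{(j)},\qquad
  V_{-j,n}=V_{j,n}^* .
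\label{V}
\end{equation}
The ALH is the system
\begin{equation}
  \partial_jL_n=V_{j,n+1}L_n-L_nV_{j,n},\qquad j=\pm1,\pm2,\dots
\label{zcr}
\end{equation}
The times of \cite{V2006} are related to ours by $t_j=-iz_j$,
$t_{-j}=i\bar z_j$. We call a solution \emph{regular} if $q_n,r_n\in\R$ and
$p_n|_{t=0}\ne0$. Equations (\ref{zcr}) define commuting derivations of the
polynomial ring in the $q$'s and $r$'s \cite[Propositions 1 and 2]{CY}. Hence
any complex initial data with $p_n\neq0$, of any growth in $n$, determine
exactly one regular solution.

The leading terms of (\ref{zcr}) at $x=\infty$ give, for $j>0$,
\[
  \partial_jq_n=(P^{(j)}_{n+1})_{21}-q_n(P^{(j)}_{n+1})_{11},\qquad
  \partial_jr_n=r_n(P^{(j)}_n)_{11}-(P_n^{(j-1)})_{12}.
\]
In particular $\partial_1r_n=-p_nr_{n-1}$ and, by symmetry,
$\partial_{-1}r_n=p_nr_{n+1}$. Summation over $j$ yields
\begin{equation}
  \sum_{j>0}x^j\partial_jq_n=p_n(P_nL_n^{-1})_{21},\qquad
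  \sum_{j>0}x^j\partial_jr_n=-xp_n(P_nL_n^{-1})_{12}.
\label{gen}
\end{equation}
The mirror formulae say that the sums over $j<0$ are given by the same
expressions with $P_n$ replaced by $-P_n^*$.

Let $D_{j,n}=W_n^{-1}(V_{j,n}W_n-\partial_jW_n)$, and define $\bar D_{j,n}$
in the same way with $\bar W_n$. Whether or not $u$ is a solution, (\ref{V})
implies, for $j>0$,
\begin{equation}
  D_j\in x^{-j}e_{22}+\fa,\quad \bar D_j\in\bar\fa,\qquad
  D_{-j}\in\fa,\quad \bar D_{-j}\in x^je_{11}+\bar\fa .
\label{D}
\end{equation}
If $u$ is a solution, then
$\partial_j\Lambda_n=D_{j,n+1}\Lambda_n-\Lambda_nD_{j,n}$. By (B) and its
mirror, \emph{all $D_j$ and $\bar D_j$ are then diagonal}. It follows that
$\partial_jP_n=[V_{j,n},P_n]$, and the same holds for $P_n^*$. Moreover,
\[
  \partial_jV_k-\partial_kV_j+[V_k,V_j]
  =W(\partial_jD_k-\partial_kD_j)W^{-1}
\]
lies in $\fa$, and likewise in $\bar\fa$, so it vanishes by (A).

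Thus, for a regular solution, the linear system
\begin{equation}
  \Phi_{n+1}=L_n\Phi_n,\qquad \partial_j\Phi_n=V_{j,n}\Phi_n
\label{lin}
\end{equation}
has a unique matrix solution with $\Phi_0|_{t=0}=I$. The entries of
$\Phi_n^{\pm1}$ lie in $\C[x,x^{-1}][[t]]$, so they can be evaluated, or
expanded in a Taylor series, at any $x=\zeta\in\C^*$. In the frame $W_n$ the
system is diagonal, and (\ref{Lam}), (\ref{D}) give
\begin{equation}
  \Phi_n=W_n\diag\bigl(x^ne^{\bar\theta}w_n,\;e^{\theta}v_n\bigr)
  \bigl(W_0|_{t=0}\bigr)^{-1}.
\label{Phi-W}
\end{equation}
Here $w_n,v_n$ are units of $\R[[x]]$, $v_n=1+O(x)$, and
\begin{equation}
  \theta=\sum_{j>0}t_jx^{-j},\qquad \bar\theta=\sum_{j>0}t_{-j}x^j .
\end{equation}
Formula (\ref{Phi-W}) also holds with $\bar W$ in place of $W$ and with units
of $\R[[1/x]]$ in place of $w_n,v_n$.

\section{Derivation of the B\"acklund equations. \label{sec-der}}

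A \emph{Darboux matrix} from a solution $u$ to a solution $\wt u$ is a
sequence of Laurent matrices $M_n$ with $\det M_n\ne0$ such that
\begin{align}
  M_{n+1}L_n&=\wt L_nM_n, \label{Mn}\\
  \partial_jM_n&=\wt V_{j,n}M_n-M_nV_{j,n}. \label{Mt}
\end{align}
We always write $\mu_n=\wt W_n^{-1}M_nW_n$, and $\bar\mu_n$ for the same
expression at infinity.

\subsection{$\B$-transformations.}

Fix $\zeta\in\C^*$. The \emph{$\B$-system} is equation (\ref{Mn}) with
\begin{equation}
  M_n=\begin{pmatrix}x+h_n&r_n\\x\wt q_{n-1}&1\end{pmatrix},\qquad
  h_n=-\zeta(1-r_n\wt q_{n-1})\ne0,
\label{B}
\end{equation}
so that $\det M_n=h_n(1-x/\zeta)$. This is the first system of \cite{V2006}
with $a=d=1$. Other values of $a,d$ amount to a \emph{scaling}
$(q,r)\to(\varepsilon q,r/\varepsilon)$, $\varepsilon\in\C^*$.

Let $u$ solve the ALH. A \emph{seed} at $\zeta$ is a nonzero solution
$\psi_n=(\alpha_n,\beta_n)^T\in K^2$ of (\ref{lin}) with $x=\zeta$. If all
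$\alpha_n\ne0$, put
\begin{equation}
  h_n=-\frac{\alpha_{n+1}}{\alpha_n},\qquad
  \wt q_n=-\frac{\beta_{n+1}}{\zeta\alpha_{n+1}},\qquad
  \wt r_n=r_{n+1}+h_{n+1}r_n .
\label{seed}
\end{equation}
This agrees with (\ref{B}), and $M_n(\zeta)\psi_n=0$. Direct multiplication
shows that the second column of $M_{n+1}L_n-\wt L_nM_n$ is zero and that the
first is $x$ times a vector independent of $x$. At $x=\zeta$ this matrix
annihilates $\psi_n$, so the first column is zero too. Hence (\ref{seed})
solves the $\B$-system.

The condition $\alpha_n\ne0$ is almost automatic. Since
$(V_{1,n})_{12}=r_{n-1}/x$, the equality $\alpha_n=0$ implies $r_{n-1}=0$.
The formulae for $\partial_{\pm1}r_n$ then give $r\equiv0$, and therefore
$\alpha\equiv0$.

We now determine which solutions $\wt u$ of the $\B$-system solve the ALH.
For any of them, $\wt p_n\ne0$ by taking determinants in (\ref{Mn}). By (B),
$\mu_n$ and $\bar\mu_n$ are diagonal, and (\ref{B}) gives
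\begin{equation}
  \mu_n=\diag(h_n,1)+O(x),\qquad
  \bar\mu_n=\diag\bigl(x+O(1),\,-h_n/\zeta+O(1/x)\bigr).
\label{muB}
\end{equation}
The matrices $V'_j=(\partial_jM+MV_j)M^{-1}$ satisfy (\ref{zcr}) with $\wt L$
in place of $L$. Put $Y_j=V_j'-\wt V_j$. Then
\begin{equation}
  \wt W^{-1}Y_j\wt W=D_j+(\partial_j\mu)\mu^{-1}-\wt D_j ,
\label{Y}
\end{equation}
and similarly at infinity. By (\ref{D}) and (\ref{muB}), $Y_j$ lies in $\fa$
and in $\bar\fa$. Its only possible pole is a simple one at $\zeta$.

If $\wt u$ comes from a seed, then $\partial_jM+MV_j$ annihilates $\psi$ at
$x=\zeta$, so there is no pole. By (A), $Y_j=0$. Thus $\wt u$ is a solution
and $M_n$ is a Darboux matrix.

Conversely, suppose that $\wt u$ is a solution. Then (\ref{Y}) and its
counterpart at infinity are diagonal. The trace of $Y_j$ has no pole, because
$\partial_j\ln\det M=\partial_j\ln h$, so it does not depend on $x$. The
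function $\det Y_j=\det(Y_jM)/\det M$ has at most one simple pole and
vanishes at $0$ and $\infty$, so it is zero. Hence the eigenvalues of $Y_j$
are $\tr Y_j$ and $0$. If $\tr Y_j\ne0$, the conditions $Y_j\in\fa$ and
$Y_j\in\bar\fa$ show that the image of $Y_j$ is spanned by the first column
of the frame at zero and by the second column of the frame at infinity. This
contradicts (C). So the diagonalizable matrix $Y_j$ is zero, and (\ref{Mt})
holds.

\subsection{$\Bb$-transformations.}

The second system of \cite{V2006} is the mirror of the first, and all the
above applies to it. For a seed at $\zeta$ with all $\beta_n\ne0$ it gives
\begin{equation}
\begin{gathered}
  M_n=\begin{pmatrix}1&\wt r_{n-1}/x\\q_n&\bar h_n+1/x\end{pmatrix},\qquad
  \bar h_n=-\frac{\beta_{n+1}}{\zeta\beta_n},\\
  \wt r_n=-\frac{\zeta\alpha_{n+1}}{\beta_{n+1}},\qquad
  \wt q_n=q_{n+1}+\bar h_{n+1}q_n .
\end{gathered}
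\label{Bb}
\end{equation}

\section{Solution of the B\"acklund equations. \label{sec-sol}}

Let $u$ be regular. Suppose that $M_n$ is a Darboux matrix from $u$ and that
$\det M_0(\zeta)=0$. By (\ref{Mt}), the kernel of $M_0(\zeta)\Phi_0(\zeta)$
in $K^2$ is invariant under all $\partial_j$. It therefore contains a nonzero
$c\in\C^2$: if the kernel is a line, normalize one coordinate of its
generator to $1$ and differentiate. By (\ref{Mn}),
\begin{equation}
  M_n(\zeta)\Phi_n(\zeta)c=0\qquad\text{for all }n.
\label{ker}
\end{equation}
For the matrix (\ref{B}), equations (\ref{ker}) and (\ref{Mn}) give
(\ref{seed}). So the seeds $\Phi_n(\zeta)c$ produce all solutions of the
$\B$-system that solve the ALH, and it remains to calculate $\Phi_n$.

Let $\E_x$ be the Miwa's shift $t_j\to t_j+x^j/j$ of the times with $j>0$. It
is shown in the appendix that there are units $\tau_n\in\R$ with
$\tau_{n-1}\tau_{n+1}=p_n\tau_n^2$ and $\tau_{-1}|_{t=0}=1$ for which, with
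$\sigma_n=q_n\tau_n$ and $\rho_n=r_n\tau_n$, the matrix
\begin{equation}
  \Psi_n=\frac1{\tau_{n-1}}
  \begin{pmatrix}
    \E_x\tau_n&\E_x^{-1}\rho_{n-1}\\
    -x\E_x\sigma_n&\E_x^{-1}\tau_{n-1}
  \end{pmatrix}
  \begin{pmatrix}x^ne^{\bar\theta}&0\\0&e^\theta\end{pmatrix}
\label{Psi}
\end{equation}
solves (\ref{lin}) over $\C((x))[[t]]$, and $\det\Psi_0|_{t=0}=1$. Hence
$\Phi_n=\Psi_n(\Psi_0|_{t=0})^{-1}$. Put $\B\tau_n=\tau_n\alpha_{n+1}$ and
$\B\sigma_n=-\tau_n\beta_{n+1}/\zeta$. Then
\begin{equation}
\begin{aligned}
  \B\tau_n&=\Bigl[u_1x^{n+1}e^{\bar\theta}\,\E_x\tau_{n+1}
     +u_2e^{\theta}\,\E_x^{-1}\rho_n\Bigr]_{x=\zeta},\\
  \B\sigma_n&=\Bigl[u_1x^{n+1}e^{\bar\theta}\,\E_x\sigma_{n+1}
     -u_2x^{-1}e^{\theta}\,\E_x^{-1}\tau_n\Bigr]_{x=\zeta},
\end{aligned}
\label{main-el}
\end{equation}
where
\begin{equation}
  u_1=\bigl(c_1\E_x^{-1}\tau_{-1}-c_2\E_x^{-1}\rho_{-1}\bigr)\big|_{t=0},
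  \qquad
  u_2=\bigl(c_1x\E_x\sigma_0+c_2\E_x\tau_0\bigr)\big|_{t=0}.
\label{u12}
\end{equation}

The two terms in (\ref{main-el}) correspond to $\B^{(1)}$ and $\B^{(2)}$ of
\cite{V2006}, and the other two are not needed. The coefficients (\ref{u12})
are themselves power series in $x$. Each term may diverge, but in the sum the
coefficient of every monomial in the times is a Laurent \emph{polynomial} in
$x$. The substitution $x=\zeta$ is made in these polynomials.

Now keep finitely many times and set the others to zero. If all $q_n,r_n$
converge in a polydisc centred at the origin, so does $\Phi_n(\zeta)$,
because it solves a compatible linear system with holomorphic coefficients
there. We have proved the following.

\begin{theorem}\label{th-el}
Let $u$ be any regular solution and $\zeta\in\C^*$. The solutions of the ALH
that satisfy the $\B$-system are exactly those given by (\ref{seed}),
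(\ref{main-el}) and (\ref{u12}) with $c\in\C^2\setminus\{0\}$, where
$c_1\ne0$ is required if $r\equiv0$. The same seeds, inserted in (\ref{Bb}),
give all solutions of the ALH that satisfy the $\Bb$-system, where $c_2\ne0$
is required if $q\equiv0$. In any finite set of times, the series
(\ref{main-el}) converge in every polydisc in which $u$ converges.
\end{theorem}

\section{Superposition of BTs. \label{sec-sup}}

\subsection{Determinant formulae.}

Apply to a regular solution $u$ a chain of $k$ transformations $\B$ and $l$
transformations $\Bb$, in any order, and put $N=k+l$. The parameters may
coincide, and the intermediate solutions need not be regular. Let $M_n$ be
the product of the elementary matrices and $\wt u$ the result.

Call a matrix solution of (\ref{lin}) \emph{fundamental} if its expansion at
every $\zeta\in\C^*$ lies in $GL_2(K[[x-\zeta]])$. Every seed is the value of
a fundamental matrix on a constant vector, and (\ref{ker}) holds for any
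fundamental matrix. Suppose that $\Phi'$ is fundamental, that $M'$ is
elementary with the seed $\Phi'(\zeta)c$, and that $G\in GL_2(\C)$ has first
column $c$. Then $M'\Phi'G\diag((x-\zeta)^{-1},1)$ is fundamental for the
transformed solution.

By induction, $M_n\Phi_n\Gamma$ is fundamental for $\wt u$, where
$\Gamma^{-1}$ is a polynomial matrix over $\C$ whose determinant has $N$
zeros in $\C^*$. Hence
\begin{equation}
  \mathcal{V}=\Gamma\,\C[x,x^{-1}]^2\big/\,\C[x,x^{-1}]^2
\end{equation}
has dimension $N$. It consists of the principal parts $v$ for which
$M_n\Phi_nv$ has no poles in $\C^*$. Choose a basis $v^{(1)},\dots,v^{(N)}$.
If the parameters $\zeta_\kappa$ are distinct and the seeds are the images of
$\Phi(\zeta_\kappa)c^{(\kappa)}$ under the preceding steps, one can take
$v^{(\kappa)}=c^{(\kappa)}/(x-\zeta_\kappa)$.

By (\ref{muB}) and its mirror, $\mu_n$ and $\bar\mu_n$ are diagonal, the
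entries $\mu_{11}$ and $\bar\mu_{22}$ have order zero, and
\begin{equation}
  \mu_{22}=x^{-l}(1+O(x)),\qquad \bar\mu_{11}=x^k(1+O(1/x)).
\label{mukl}
\end{equation}
Fix $n$, and let $\mathcal{L}_{k,l}$ be the $K$-space of Laurent rows
$\mathbf m$ such that
\[
  \mathbf mW_n=\bigl(O(1),O(x^{-l})\bigr),\qquad
  \mathbf m\bar W_n=\bigl(O(x^{k-1}),O(x^{-1})\bigr).
\]
Clearly $\mathcal{L}_{0,0}=0$. For $i\geq0$, the rows
$\mathbf a_i=e_1^TT_{n+i}T_n^{-1}$ and
$\mathbf b_i=x^{-i-1}e_2^TT_{n+i}T_n^{-1}$ satisfy, by (\ref{Lam}),
\[
\begin{aligned}
  \mathbf a_iW_n&=\bigl(O(1),O(1)\bigr),&
  \mathbf a_i\bar W_n&=\bigl(x^i+O(x^{i-1}),O(x^{-1})\bigr),\\
  \mathbf b_iW_n&=\bigl(O(1),x^{-i-1}+O(x^{-i})\bigr),&
  \mathbf b_i\bar W_n&=\bigl(O(x^{-1}),O(x^{-1})\bigr).
\end{aligned}
\]
Subtracting leading terms, we see that
$\mathbf a_0,\dots,\mathbf a_{k-1},\mathbf b_0,\dots,\mathbf b_{l-1}$ form a
basis of $\mathcal{L}_{k,l}$. From $M_nW_n=\wt W_n\mu_n$, its counterpart at
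infinity and (\ref{mukl}) we get
\begin{equation}
  e_1^TM_n=\mathbf a_k+\wt r_{n-1}\mathbf b_{l-1}+\cdots,\qquad
  x^{-1}e_2^TM_n=\mathbf b_l+\wt q_{n-1}\mathbf a_{k-1}+\cdots .
\label{rows}
\end{equation}
The dots are combinations of the remaining basis rows, and a term with index
$-1$ is to be omitted.

Let $\langle\mathbf m\rangle\in K^N$ have the components
$\Res\mathbf m\Phi_nv^{(\kappa)}$, where $\Res$ is the sum of the residues in
$\C^*$. It vanishes for both rows (\ref{rows}). We claim that
$\langle\cdot\rangle$ is injective on $\mathcal{L}_{k,l}$. The space
$\mathcal{V}$ is closed under multiplication by $x$, so
$\langle\mathbf m\rangle=0$ implies that $\mathbf m\Phi_n\Gamma$ has no poles
in $\C^*$. Then $\mathbf mM_n^{-1}=\mathbf m\Phi_n\Gamma(M_n\Phi_n\Gamma)^{-1}$
is Laurent. By (\ref{mukl}) it lies in the space $\mathcal{L}_{0,0}$ of
$\wt u$, so it is zero. This proves the claim.

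Thus the $N\times N$ determinant
\begin{equation}
  \Delta_n^{k,l}=\det
  \begin{pmatrix}
    \Res\,e_1^T\Phi_{n+i}v^{(\kappa)}\\[1mm]
    \Res\,x^{-j-1}e_2^T\Phi_{n+j}v^{(\kappa)}
  \end{pmatrix},
\label{Delta}
\end{equation}
with rows $i=0,\dots,k-1$, then $j=0,\dots,l-1$, and columns
$\kappa=1,\dots,N$, is not zero. Consequently $M_n$, and with it $\wt u$, is
determined by $u$, $\mathcal{V}$, $k$ and $l$. For $k,l\ge1$, Cramer's rule
applied to (\ref{rows}) gives
\begin{equation}
  \wt q_{n-1}=(-1)^{l+1}\frac{\Delta_n^{k-1,l+1}}{\Delta_n^{k,l}},\qquad
  \wt r_{n-1}=(-1)^{l}\frac{\Delta_n^{k+1,l-1}}{\Delta_n^{k,l}} .
\label{det}
\end{equation}
Since $\Phi_n=\Psi_n(\Psi_0|_{t=0})^{-1}$, all entries are expressed through
Miwa's shifts of the tau-functions of $u$.

\subsection{Factorization of Darboux matrices.}

Let $M_n$ be an arbitrary Darboux matrix from a regular $u$ to $\wt u$. Then
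\begin{equation}
  \partial_j\mu=\wt D_j\mu-\mu D_j,\qquad
  \mu_{n+1}\Lambda_n=\wt\Lambda_n\mu_n .
\label{mu-eq}
\end{equation}
For $j=1$, a nonzero off-diagonal entry of $\mu$ would have the logarithmic
derivative $\pm x^{-1}+O(1)$, contrary to (\ref{log}). So $\mu$ is diagonal,
and so is $\bar\mu$. Let $\nu_i$ be the order of $\mu_{ii}$ at zero and
$\bar\nu_i$ the degree of $\bar\mu_{ii}$ at infinity. By (\ref{mu-eq}) and
its mirror, these numbers do not depend on $n$, and the leading coefficients
of $\mu_{22}$ and $\bar\mu_{11}$ depend neither on $n$ nor on the times. Put
\[
  k=\bar\nu_1-\nu_1,\qquad l=\bar\nu_2-\nu_2 .
\]
Up to a unit of $K[x,x^{-1}]$, $\det M_0$ is a monic polynomial $\chi$ of
degree $k+l$ with $\chi(0)\ne0$. By (\ref{Mt}), $\chi$ divides
$\partial_j\chi$, which has lower degree. Hence $\chi\in\C[x]$.

Multiplying $M_n$ by a power of $x-1$, we can start with $k,l\ge1$. We now
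remove one elementary factor at a time, keeping $k,l\ge0$. If $k+l>0$, take a
zero $\zeta$ of $\chi$. By (\ref{ker}), there is a seed $\psi$ in the kernel
of $M(\zeta)$.

If all $\alpha_n,\beta_n$ are nonzero, we use $\B$ when $k>0$ and $\Bb$
otherwise. If some $\alpha_n=0$, then $r\equiv0$ and $\psi_n$ is proportional
to $e_2=W_ne_2=\bar W_ne_2$. The Laurent vector $M_ne_2$ then has order
$\nu_2$, degree $\bar\nu_2$ and a zero at $\zeta$. So $l\ge1$, and we can use
$\Bb$. The case $\beta_n=0$ is the mirror one.

Let $M'$ be the chosen elementary matrix. The residue of $M'^{-1}$ at $\zeta$
has its image spanned by $\psi$, so $MM'^{-1}$ is Laurent. It is a Darboux
matrix from the transformed solution, which again has a fundamental matrix,
and $k$ or $l$ has decreased by one.

The process ends at $k=l=0$. The lattice shift $u_n\to u_{n+1}$ has the
Darboux matrix $L_n$, for which $\nu=\bar\nu=(1,0)$. After removing a power
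of this shift and a scalar power of $x$, all four numbers $\nu_i,\bar\nu_i$
vanish. The remaining matrix is independent of $x$, upper triangular at zero
and lower triangular at infinity. So it is diagonal, and its entries are the
two constant leading coefficients. It is a scaling. This gives the second
result.

\begin{theorem}\label{th-sup}
Let $u$ be a regular solution. The result of a chain of $k$ transformations
$\B$ and $l$ transformations $\Bb$ depends only on $\mathcal{V}$, $k$ and
$l$. In particular, BTs with distinct parameters commute for arbitrary
admissible seeds. For $k,l\ge1$ the result is (\ref{det}). Every solution
connected with $u$ by a Darboux matrix is obtained by such a chain with
$k,l\ge1$, followed by a lattice shift and a scaling.
\end{theorem}

\section{Arbitrary B\"acklund relations. \label{sec-main}}

We now drop all assumptions about the form of a BT. Let $u,\wt u$ be regular
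solutions. Let $Q$ be a formal power series in finitely many of the times and
finitely many of the variables $q_n,r_n,\wt q_n,\wt r_n$, centred at their
values at $t=0$. This includes polynomials and analytic functions. Time
derivatives of any finite order are also covered, since the ALH expresses
them through lattice values. We call $Q$ a \emph{relation} if
\begin{equation}
  Q\bigl(t,u(t),\wt u(t)\bigr)=0 .
\end{equation}
A relation is \emph{trivial} if $Q(t'',u(t),\wt u(t'))=0$ for three
independent sets of times. A trivial relation, such as a constraint satisfied
by $u$ alone, does not link the two solutions. Our task is to construct a
Darboux matrix from a nontrivial one.

\subsection{Three types of solutions.}

In this section all matrices are taken at $n=0$. Put
\[
  S=2P-I=W\diag(-1,1)W^{-1},\qquad
  \bar S=I-2P^*=\bar W\diag(-1,1)\bar W^{-1}.
\]
Let $\g$ be the space of traceless matrices over $F$, equipped with the
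operators $\nabla_jX=\partial_jX-[V_j,X]$. They respect the form $\tr XY$,
and $\nabla_jS=0$. So the $F$-linear map
\begin{equation}
  \pi:\g\to K((x))/F,\qquad \pi(A)=\tr AS \bmod F,
\end{equation}
satisfies $\pi\nabla_j=\partial_j\pi$.

Suppose that a traceless $X\neq0$ over $K((x))$ satisfies
$\nabla_1X=\gamma X$. In the frame $W$ this equation is diagonal. By
(\ref{log}) and (\ref{D}), a nonzero component of $X$ along
\begin{equation}
  We_{12}W^{-1},\qquad S,\qquad We_{21}W^{-1}
\label{lines}
\end{equation}
forces the polar part of $\gamma$ to be $x^{-1}$, $0$, $-x^{-1}$
respectively. Hence \emph{the matrices (\ref{lines}) span the only invariant
lines, and the polar part of $\gamma$ tells them apart}. The mirror statement
holds at infinity.

Call a column of $W$ \emph{rational} if it is proportional to a vector of
$F^2$. The nilpotent matrices of $\g$ that annihilate this vector form an
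invariant line. So the vector is also proportional to a column of $\bar W$,
which has the same number by (C). In other words, \emph{$S$ and $\bar S$ have
the same eigenvalue on a rational column}. In particular, $S\in\g$ implies
$\bar S=S$.

Every solution has exactly one of the following types.

\begin{itemize}
\item \emph{Algebraic type:} $S=cX$ with $X\in\g$ and $c\in K((x))$. Solitons
and finite-gap solutions are of this type. Here $c^2=-1/\det X\in F$. The
line $FX$ is invariant and not nilpotent, so $\bar S=\bar cX$ with
$\bar c^2=c^2$. If $c\in F$, then $\pi=0$. Otherwise $\ker\pi=X^\perp$.

\item \emph{Triangular type:} the solution is not algebraic, and a column of
$W$ is rational. In a basis of $F^2$ that begins with this column,
\begin{equation}
  S=\epsilon\begin{pmatrix}1&y\\0&-1\end{pmatrix},\qquad y\notin F,
\label{tri}
\end{equation}
where $\epsilon=\pm1$ is determined by the number of the column. Again
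$\ker\pi=X^\perp$, where $X$ is the nilpotent matrix described above.

\item \emph{Irreducible type:} all other solutions. Then $\g$ has no
invariant line and, by orthogonality, no invariant plane. Since $\pi\ne0$, it
is injective.
\end{itemize}

Thus, unless $S\in\g$, the image $\pi(\g)$ is a nonzero irreducible
differential module. It is either isomorphic to $\g$ or dual to the line
$FX$.

\subsection{Differentials.}

Take finitely many $a_n,b_n\in K$ and put
\begin{equation}
  \omega_j=\sum_n\bigl(a_n\partial_jq_n+b_n\partial_jr_n\bigr).
\label{omega}
\end{equation}
Substitute $P_n=T_nPT_n^{-1}$ in (\ref{gen}), and do the same in its mirror.
This gives a Laurent matrix $B$ with
\[
  \sum_{j>0}\omega_jx^j=\tr BP,\qquad
  \sum_{j<0}\omega_jx^j=-\tr BP^* .
\]
Replacing $P$ by $I$ in the same calculation gives
$\tr B=\sum_n(b_nr_n-a_nq_n)\in K$. Let $A$ be the traceless part of $B/2$
and let $\varkappa=-\tr B/2$. Then
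\begin{equation}
  s:=\tr AS=\varkappa+\sum_{j>0}\omega_jx^j,\qquad
  \bar s:=\tr A\bar S=-\varkappa+\sum_{j<0}\omega_jx^j .
\label{s}
\end{equation}
We need the following fact.

\begin{itemize}
\item[(D)] \emph{If $\omega\ne0$, then $s$ is not a Laurent polynomial, and
$s\in F$ is possible only if $S\in\g$.}
\end{itemize}

Note first that if $s$ is a Laurent polynomial and $s=\bar s$, then (\ref{s})
gives $\omega=0$. This settles the case $S\in\g$, in which $s=\bar s$. Now
let $S\notin\g$ and $s\in F$, so that $A\in\ker\pi$. For the irreducible
type, $A=0$. For the algebraic type, $\tr AX=0$, so $s=\bar s=0$. For the
triangular type, $A$ preserves the rational column, on which $S$ and $\bar S$
have the same eigenvalue. Therefore $s=\bar s$ and $s^2=-4\det A$, so the
rational function $s$ is a Laurent polynomial. In each case $\omega=0$, which
proves (D).

Suppose now that $u,\wt u$ satisfy a nontrivial relation. Three commuting
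families of derivations act on the series $Q$: the explicit derivatives
$\partial/\partial t_j$, the flows $\xi_j$ of the ALH on the variables
$q_n,r_n$, and the flows $\wt\xi_j$ on the variables $\wt q_n,\wt r_n$. For a
relation $Q$, let $\omega_j$ and $\wt\omega_j$ be the values of $\xi_jQ$ and
$-\wt\xi_jQ$ on the two solutions. They have the form (\ref{omega}). By the
chain rule, $\omega_j-\wt\omega_j$ is the value of $\partial Q/\partial t_j$,
which is zero for all but finitely many $j$.

If $\omega=\wt\omega=0$ for every relation, then all three families preserve
the set of relations. The Taylor coefficients of $Q(t'',u(t),\wt u(t'))$ are,
up to factorials, the values at the origin of iterated derivations of $Q$.
They would all vanish, so every relation would be trivial.

Hence there is a relation for which $\omega$ or $\wt\omega$ is nonzero. Fix
it, and use (\ref{s}) for both solutions. Then
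\begin{equation}
  s-\wt s\quad\text{and}\quad \bar s-\wt{\bar s}
  \quad\text{are Laurent polynomials.}
\label{ss}
\end{equation}
By (D), neither $s$ nor $\wt s$ is a Laurent polynomial, and both $\omega$
and $\wt\omega$ are nonzero.

\subsection{Comparison of the two solutions.}

We show that one of two statements holds:
\begin{gather}
  S=cX,\quad \wt S=c\wt X,\quad \bar S=\bar cX,\quad
  \wt{\bar S}=\bar c\wt X,\quad\text{with $X,\wt X$ over $F$};
\label{alt1}\\
  MSM^{-1}=\pm\wt S\ \text{ for some }M\in GL_2(F),
  \text{ and $\wt u$ is not algebraic.}
\label{alt2}
\end{gather}

If $s\in F$, then $\wt s\in F$. By (D), both $S$ and $\wt S$ are rational,
and (\ref{alt1}) holds with $c=\bar c=1$.

Let $s\notin F$. By (\ref{ss}), the irreducible modules $\pi(\g)$ and
$\wt\pi(\wt\g)$ have a common nonzero element, so they coincide. If their
dimension is three, both solutions are of irreducible type. If it is one, the
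lines $FX$ and $F\wt X$ are isomorphic modules. They then have the same polar
part of $\gamma$ and occupy the same place in (\ref{lines}). So the solutions
are both algebraic, or both triangular with the same $\epsilon$. We consider
the three cases in turn.

\medskip
\emph{Algebraic type.} Here $s^2$, $\wt s^{\,2}$ and $e=\wt s-s$ lie in $F$.
So $2es\in F$, which forces $e=0$. Further, $\bar s\notin F$, because
$\bar s^2=s^2$ is not a square in $F$. The same argument now gives
$\bar s=\wt{\bar s}$. The matrix $S/s=X/\tr AX=\bar S/\bar s$ is rational,
and so is its counterpart for $\wt u$. This is (\ref{alt1}) with $c=s$,
$\bar c=\bar s$.

\medskip
\emph{Triangular type.} The series $y$ and $\wt y$ of (\ref{tri}) span the
same line in $K((x))/F$. So $\wt y=ay-2b$ with $a,b\in F$ and $a\ne0$. In the
bases used in (\ref{tri}), the matrix
$\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$ conjugates $S$ to
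$\wt S$. This is (\ref{alt2}).

\medskip
\emph{Irreducible type.} The map $\phi=\wt\pi^{-1}\pi:\g\to\wt\g$ is an
isomorphism of differential modules. Over $K((x))$ it sends the three
matrices (\ref{lines}) to their counterparts for $\wt u$, multiplied by some
factors $\phi_+,\phi_0,\phi_-$. Let $\phi^\dagger$ be the adjoint with
respect to the trace form. Then $\phi^\dagger\phi$ is diagonal in the basis
(\ref{lines}), with the eigenvalues $\phi_+\phi_-$, $\phi_0^2$,
$\phi_+\phi_-$.

A multiple root of a cubic over $F$ lies in $F$, so $\phi_+\phi_-\in F$. If
$\phi_0^2\ne\phi_+\phi_-$, the image of $\phi^\dagger\phi-\phi_+\phi_-$ is a
line of $\g$ proportional to $S$, which is excluded. Hence $\phi$ multiplies
the trace form by a scalar and preserves the conic of nilpotent lines.

Taking kernels identifies this conic with the projective line over $F$. So
$\phi$ acts on it in the same way as conjugation by some $M\in GL_2(F)$. A
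linear map that fixes every point of a nondegenerate conic is a scalar. Thus
$\phi$ is proportional to conjugation by $M$, and $MSM^{-1}$ is proportional
to $\wt S$. Both matrices have square $I$, so (\ref{alt2}) holds.

\subsection{Construction of the Darboux matrix.}

Assume (\ref{alt1}). Rescale $X$ and $\wt X$ by a common factor so that
$X_{11}=1$. Then $c=S_{11}=-1+O(x)$ and $\bar c=\bar S_{11}=-1+O(1/x)$. So the
expansions of $X$ and $\wt X$ at zero and at infinity all have coefficients
in $\R$.

Write an entry $y$ of one of these matrices as $a/b$ with $a,b\in\R[x]$. Take
a monomial in the times of lowest degree among those occurring in $b$, and
compare its coefficients in $by=a$. This shows that at $t=0$ the two
expansions of $y$ represent one and the same element of $\C(x)$. Thus
(\ref{alt1}) holds at $t=0$ with matrices over $\C(x)$.

These two matrices are traceless and have the same nonzero determinant
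$-1/c^2$. So they are conjugate: $\wt XC=CX$ at $t=0$, with $C$ polynomial
over $\C$ and $\det C\neq0$. At $t=0$ the matrix $\wt W^{-1}CW$ is then
diagonal, and so is its counterpart at infinity. Put
\[
  M_n=\wt\Phi_nC\Phi_n^{-1}.
\]
This matrix solves (\ref{Mn}) and (\ref{Mt}). When (\ref{Phi-W}) is
substituted, the exponentials cancel, so the entries of $M_n$ lie in
$\R((x))$. In the same way they lie in $\R((1/x))$. Hence $M_n$ is Laurent
and is a Darboux matrix.

\medskip
Assume now (\ref{alt2}). Multiply $M$ by a scalar so that it is Laurent with
coprime entries. Differentiating (\ref{alt2}), we find that
$(\partial_jM+MV_j)M^{-1}-\wt V_j$ commutes with $\wt S$. Since $\wt u$ is
not algebraic, this matrix is a scalar $\gamma_j\in F$. The product
$\gamma_jM$ is Laurent, so $\gamma_j$ is a Laurent polynomial. We have
\[
  \partial_j\mu=\wt D_j\mu-\mu D_j+\gamma_j\mu .
\]
By (\ref{log}), a nonzero entry $\mu_{12}$, $\mu_{ii}$ or $\mu_{21}$ forces
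the polar part of $\gamma_1$ to be $x^{-1}$, $0$ or $-x^{-1}$ respectively.
As $\mu$ is invertible, it must be diagonal. The same holds for $\bar\mu$.

Divide $M$ by the leading coefficient of $\mu_{22}$. Then the $(2,2)$ entry
of the last equation gives $\gamma_j=O(x)$ at zero, while the equation for
$\bar\mu$ gives $\gamma_j=O(1)$ at infinity. Hence $\gamma_j=0$, which is
(\ref{Mt}) at $n=0$. Define the other $M_n$ by (\ref{Mn}). They are Laurent,
and they satisfy (\ref{Mt}) by (\ref{zcr}).

\subsection{The converse.}

Suppose that $u,\wt u$ are connected by a Darboux matrix and that all their
relations are trivial. We show that $u$ is algebraic. The equation
$ZS=\wt SZ$ has the nonzero Laurent solution $Z=M_0$. The existence of such a
solution with a prescribed range of powers of $x$ means that certain minors
vanish, and these minors are polynomial relations. Since they are trivial,
the equation $ZS(t)=\wt S(t')Z$ has a nonzero solution over $K'(x)$, where
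$K'$ is the field of fractions of $\C[[t,t']]$.

The space of these solutions has dimension one or two, and it is preserved by
$Z\mapsto\partial Z/\partial t_1+ZV_1(t)$. In dimension two it contains two
independent invertible matrices $Z_1,Z_2$. Then $Z_1^{-1}Z_2$ is not scalar
and commutes with $S$, so $S$ is proportional to a rational matrix.

In dimension one, (\ref{log}) and (\ref{D}) force one entry of the diagonal
matrix $\wt W^{-1}ZW$ to vanish. The kernel and the image of $Z$ are then
rational columns of $W$ and $\wt W$ with different numbers. But $M_0$ carries
each column of $W$ to a multiple of the column of $\wt W$ with the same
number. So both columns of $W$ are rational, and $S$ is rational.

Proportionality to a polynomial vector or matrix of given degree is a linear
condition, so it descends from $K'$ to $K$. Thus $u$ is algebraic in both
cases. Together with theorem \ref{th-sup}, this completes the proof of the
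main result.

\begin{theorem}\label{th-main}
Let $u$ and $\wt u$ be any two regular solutions of the ALH that satisfy a
nontrivial relation. Then $\wt u$ is obtained from $u$ by a finite chain of
$\B$- and $\Bb$-transformations, a lattice shift and a scaling. Explicitly,
there are $k,l\ge1$, $m\in\mathbb{Z}$, $\varepsilon\in\C^*$ and
$v^{(1)},\dots,v^{(k+l)}\in\C(x)^2$ such that, for all $n$,
\begin{equation}
  \wt q_{n+m}=-\varepsilon\,\frac{\Delta_n^{k-1,l+1}}{\Delta_n^{k,l}},\qquad
  \wt r_{n+m}=\frac1\varepsilon\,\frac{\Delta_n^{k+1,l-1}}{\Delta_n^{k,l}},
\label{final}
\end{equation}
where the determinants (\ref{Delta}) are built from the Miwa's shifts
(\ref{Psi}) of the tau-functions of $u$. Conversely, if $u$ is not of
algebraic type, every regular solution obtained from it by these
transformations satisfies a nontrivial polynomial relation with $u$.
\end{theorem}

\section{Examples. \label{sec-ex}}

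\subsection{Divergent Miwa's shifts.}

Take $r_n=0$ and $q_n|_{t=0}=|n|!$. Then $\tau_n=1$ and
$\partial_{\pm j}q_n=\pm q_{n\pm j}$ for $j>0$. The two terms of
\cite{V2006} that contribute to $\B\tau_n$ enter $\B\sigma_n$ through the
series $\sum_{i\ge0}\zeta^iq_{n+1+i}$ and $\sum_{i\ge0}\zeta^{-i}q_{n-i}$. At
$t=0$ both diverge for every $\zeta\in\C^*$. The solution itself, as a
function of $t_1$, converges for $|t_1|<1$. By theorem \ref{th-el}, formula
(\ref{main-el}) converges in this disc for every $\zeta$ and gives all the
$\B$-transforms.

\subsection{Solitons.}

For $q=r=0$ one has $\Phi_n=\diag(x^ne^{\bar\theta},e^\theta)$. With $k=l$
and simple poles, (\ref{det}) takes the form of the bright soliton
determinants of \cite{V2006}. Multiple poles give their confluent versions.
This example also shows why the converse in theorem \ref{th-main} needs a
restriction. For the zero solution $\omega=0$ always, so by (D) and
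(\ref{ss}) it has no nontrivial relation with any solution, including the
solitons.

\subsection{A relation at one site.}

Suppose that two regular solutions have the same density at one site,
$q_0r_0=\wt q_0\wt r_0$, and that this density is not constant in the times.
This relation is nontrivial. So this single scalar equation already forces
$\wt u$ to have the form (\ref{final}) on the whole lattice.

\section{Conclusion.}

In \cite{V2006} Miwa's shifts gave formal particular solutions of two
B\"acklund systems. We have shown that, with the coefficients (\ref{u12}),
they give all solutions of these systems within the ALH, and that
determinants of the same expressions solve every nontrivial relation of
finite range between two regular solutions. No other ansatz of finite range
can therefore produce a BT of the ALH that leads beyond the chains of
elementary ones, lattice shifts and scalings.

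The proof uses infinitely many flows in an essential way, because the
derivatives of one relation along all of them form the series (\ref{s}). We
make no claim about relations that hold along a single flow only. We have
also worked with independent complex $q_n$ and $r_n$. The intermediate
solutions of a chain may have poles, and they need not respect a reality
condition satisfied by its two ends.

\section*{Appendix: Miwa's shifts and the tau-functions.}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we derive (\ref{Psi}) with the normalization used in section
\ref{sec-sol}. The definition of the tau-function follows the pattern of
\cite{JMU}, and (\ref{two}) below is the two-point formula of \cite{CY}.

Put $\Psi_n=\Phi_n\bigl[W_0\diag(1/\det W_0,1)\bigr]_{t=0}$ and
$H_n=\Psi_n\diag(x^{-n}e^{-\bar\theta},e^{-\theta})$. By (\ref{Phi-W}), $H_n$
equals $W_n$ times a diagonal matrix over $\R[[x]]$. For $j>0$ we have
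$\tr V_j=x^{-j}-P^{(j)}_{11}$, and $\tr V_{-j}-x^j$ is independent of $x$.
Hence $\delta_n=\det H_n$ is independent of $x$, and
\begin{equation}
  \delta_0|_{t=0}=1,\qquad \delta_{n+1}=p_n\delta_n,\qquad
  \D(x)\ln\delta_n=-(P_n)_{11}/x,
\label{delta}
\end{equation}
where $\D(x)=\sum_{j>0}x^{j-1}\partial_j$.

Summing the equations $\partial_jH=(V_j-x^{-j}P)H$ over $j>0$ gives
\begin{equation}
  \D(y)H(x)=\left[\frac{P(y)-P(x)}{x-y}+e_{22}\frac{P(y)-I}{y}\right]H(x).
\label{DH}
\end{equation}
Let $Z=H^{-1}\partial_xH$. It is traceless, and we put $b_n=Z_{11}=-Z_{22}$.
By (\ref{DH}), $H(\D(y)Z)H^{-1}$ is the $x$-derivative of the square bracket.
Since $\tr P^2=1$ and $\tr P\partial_xP=0$, this gives
\begin{equation}
  \D(y)b_n(x)=\frac{\tr P_n(x)P_n(y)-1}{(x-y)^2}.
\label{two}
\end{equation}
The right-hand side is symmetric in $x$ and $y$. So there is a unit
$\tau_{-1}\in\R$ with $\D(x)\ln\tau_{-1}=b_0$ and $\tau_{-1}|_{t=0}=1$. It is
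unique up to a function of the times $t_{-j}$, which cancels in (\ref{Psi}).

Define the other tau-functions by $\tau_n=\delta_n\tau_{n-1}$. From
$H_{n+1}=L_nH_n\diag(1/x,1)$ and $L_n^{-1}\partial_xL_n=e_{11}/x$ we get
$b_{n+1}=b_n-(P_n)_{11}/x$. Together with (\ref{delta}) this gives, for all
$n$,
\[
  \D(x)\ln\tau_{n-1}=b_n,\qquad \tau_{n-1}\tau_{n+1}=p_n\tau_n^2 .
\]

Now set $y=x$ in (\ref{DH}) and use $(\partial_xP)H=H[Z,e_{22}]$. The two
columns of $H$ satisfy
\[
  \bigl(\partial_x-\D(x)\bigr)He_1=(b_n+e_{22}/x)He_1,\qquad
  \bigl(\partial_x+\D(x)\bigr)He_2=-b_nHe_2 .
\]
Therefore $\tau_{n-1}\diag(1,1/x)H_ne_1$ is annihilated by
$\partial_x-\D(x)$, and $\tau_{n-1}H_ne_2$ is annihilated by
$\partial_x+\D(x)$. Both are power series in $x$. By (\ref{Phi-W}), their
values at $x=0$ are $(\tau_n,-\sigma_n)^T$ and $(\rho_{n-1},\tau_{n-1})^T$. A
power series annihilated by $\partial_x\mp\D(x)$ is obtained from its value
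at $x=0$ by applying $\E_x^{\pm1}$. This proves (\ref{Psi}).

\begin{thebibliography}{99}
\bibitem{AL1} M.J. Ablowitz and J.F. Ladik, 1975,
  Nonlinear differential-difference equations.
  {\it J. Math. Phys.}, {\bf 16}, 598--603.
\bibitem{AL2} M.J. Ablowitz and J.F. Ladik, 1976,
  Nonlinear differential-difference equations and Fourier analysis.
  {\it J. Math. Phys.}, {\bf 17}, 1011--1018.
\bibitem{MS} V.B. Matveev and M.A. Salle, 1991,
  {\it Darboux Transformations and Solitons} (Springer, Berlin).
\bibitem{CM} A. Roy Chowdhury and G. Mahato, 1983,
  A Darboux-B\"acklund transformation associated with a discrete nonlinear
  Schr\"odinger equation. {\it Lett. Math. Phys.}, {\bf 7}, 313--317.
\bibitem{GX} X. Geng, 1989,
  Darboux transformation of the discrete Ablowitz-Ladik eigenvalue problem.
  {\it Acta Math. Sci.}, {\bf 9}, 21--26.
\bibitem{PBL} F. Pempinelli, M. Boiti and J. Leon, 1995,
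  B\"acklund and Darboux transformations for the Ablowitz-Ladik spectral
  problem. {\it Proc. of the workshop ``Nonlinear Physics, Theory and
  Experiment'', Gallipoli}, 261--268.
\bibitem{R} D.E. Rourke, 2004,
  Elementary B\"acklund transformations for a discrete Ablowitz-Ladik
  eigenvalue problem. {\it J. Phys. A}, {\bf 37}, 2693--2708.
\bibitem{V2006} V.E. Vekslerchik, 2006,
  Implementation of the B\"acklund transformations for the Ablowitz-Ladik
  hierarchy. arXiv:nlin/0605024.
\bibitem{AvM} M. Adler and P. van Moerbeke, 1994,
  Birkhoff strata, B\"acklund transformations, and regularization of
  isospectral operators. {\it Adv. Math.}, {\bf 108}, 140--204.
\bibitem{Su} Yu.B. Suris, 1997,
  A note on an integrable discretization of the nonlinear Schr\"odinger
  equation. {\it Inverse Problems}, {\bf 13}, 1121--1136.
\bibitem{Z} F. Zullo, 2013,
  On an integrable discretisation of the Ablowitz-Ladik hierarchy.
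  arXiv:1303.1639.
\bibitem{CY} M. Cafasso and D. Yang, 2021,
  Tau-functions for the Ablowitz-Ladik hierarchy: the matrix-resolvent
  method. arXiv:2112.14202.
\bibitem{ZKX} S. Zhang, S. Kotani and J. Xu, 2026,
  Construction of Toda flow via Sato-Segal-Wilson theory.
  {\it J. Spectr. Theory}, {\bf 16}, 663--707.
\bibitem{FN} J. Freitag and J. Nagloo,
  Algebraic relations between solutions of Painlev\'e equations.
  arXiv:1710.03304.
\bibitem{EN} C. Eagles and J. Nagloo, 2026,
  On transformations in the second Painlev\'e family. arXiv:2611.17179.
\bibitem{V2002} V.E. Vekslerchik, 2002,
  Functional representation of the Ablowitz-Ladik hierarchy. II.
  {\it J. Nonlin. Math. Phys.}, {\bf 9}, 157--180.
\bibitem{C} J.L. Cie\'sli\'nski, 2009,
  Algebraic construction of the Darboux matrix revisited. arXiv:0904.3987.
\bibitem{K} E.R. Kolchin, 1968,
  Algebraic groups and algebraic dependence.
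  {\it Amer. J. Math.}, {\bf 90}, 1151--1164.
\bibitem{JMU} M. Jimbo, T. Miwa and K. Ueno, 1981,
  Monodromy preserving deformation of linear ordinary differential equations
  with rational coefficients. I. {\it Physica D}, {\bf 2}, 306--352.
\end{thebibliography}

\end{document}
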